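\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{{\mathcal M}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Stability of the generalised Picard bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be the moduli space of stable bundles of rank $n\ge2$ with fixed
determinant of degree $d$ prime to $n$, over a curve $X$ of genus $g\ge2$.
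A bundle $E$ of rank $n_0$ and degree $d_0$ on $X$ determines a generalised
Picard sheaf $\W(E)$ on $\M$, of expected rank $N=nd_0+n_0d-nn_0(g-1)$.
We prove that $\W(E)$ is stable for every stable $E$ if
$nd_0+n_0(d-1)>nn_0(2g-2)$, and also if $N>n_0(n_0+1)/2$. In these cases the
moduli space of semistable bundles of rank $n_0$ and degree $d_0$ is a
connected component of a moduli space of sheaves on $\M$. For general $E$ we
prove stability whenever $N>0$. On the other hand, arbitrarily close to the
line $nd_0+n_0d=nn_0(2g-2)$ and below it, there are stable $E$ for which
$\W(E)$ is locally free and unstable.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective curve of genus $g\ge2$. The
direct image of a Poincar\'e bundle of degree at least $2g-1$ is a vector
bundle on the Jacobian, the classical Picard bundle. Its deformations were
determined by Kempf \cite{ke} and Mukai \cite{mu}, and it is stable by work
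of Kempf and of Ein and Lazarsfeld (see \cite{el}). Stability persists if the
Poincar\'e bundle is first twisted by a stable bundle on $X$, provided that
the resulting slope exceeds $2g-1$ \cite{br,hp}.

This paper concerns the same question in higher rank. Fix $n\ge2$ and a line
bundle $\xi$ of degree $d$ prime to $n$, and let $\M=\M_\xi$ be the moduli
space of stable bundles $F$ of rank $n$ and determinant $\xi$. Its Picard
group has an ample generator $\Theta$. We normalise the universal bundle $\U$
on $X\times\M$ by $\det\U|_{\{x\}\times\M}\cong\Theta^l$, where $0<l<n$ and
$ld\equiv1\bmod n$ \cite{ra}. For a bundle $E$ of rank $n_0$ and degree $d_0$
on $X$, the {\em generalised Picard sheaf} is
$$\W(E):=p_{\M*}(\U\otimes p_X^*E).$$
Put
$$N=N(E):=\chi(F\otimes E)=nd_0+n_0d-nn_0(g-1),$$
$$c=c(E):=N/n_0,\qquad \gamma:=n(g-1)+1.$$
If $E$ is semistable and
\begin{equation}\label{deg}
nd_0+n_0d>nn_0(2g-2),\quad\text{that is,}\quad c>\gamma-1,
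\end{equation}
then $\W(E)$ is a vector bundle of rank $N$.

Under \eqref{deg}, and with some small values of $g$ and $n$ excluded,
Biswas, Brambila-Paz and Newstead \cite{bbn} recovered $E$ from $\W(E)$ and
showed that the two have the same infinitesimal deformations. For
$(n_0,d_0)=1$ they deduced that the moduli space $\M(n_0,d_0)$ of stable
bundles on $X$ is a connected component of a moduli space of stable sheaves
on $\M$, {\em on the assumption that every $\W(E)$ is stable}. The
cohomological part of this work has since been completed: following
Narasimhan, Fonarev--Kuznetsov and Belmans--Mukhopadhyay, Lee and Moon
\cite{lm} proved that the Fourier--Mukai functor with kernel $\U$ is always
fully faithful. Our object is the stability assumption.

\medskip
{\bf Theorem \ref{main}.} {\em Let $E$ be semistable with
$c\ge\min\{\gamma,(n_0+1)/2\}$. Then $H^1(F\otimes E)=0$ for $F$ outside a
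subset of codimension at least $2$ in $\M$, and $\W(E)$ is semistable. If
\begin{equation}\label{range}
c>\min\{\gamma,\ (n_0+1)/2\},
\end{equation}
then $\W(E)$ is stable if and only if $E$ is stable.}

\medskip
This gives the following form of the theorem of \cite{bbn}. It has no
stability hypothesis, no coprimality condition on $(n_0,d_0)$ and no excluded
values of $g$ and $n$. We write
$\cP(E):=R^1p_{\M*}(\U^*\otimes p_X^*(E^*\otimes K_X))$, so that
$\cP(E)^*\cong\W(E)$.

\medskip
{\bf Theorem \ref{moduli}.} {\em If \eqref{range} holds, then
$E\mapsto\cP(E)$ is an isomorphism from the moduli space
$\overline\M(n_0,d_0)$ of semistable bundles on $X$ onto a connected component
of the moduli scheme of Gieseker semistable sheaves on $\M$. If \eqref{deg}
holds as well, the same is true of $E\mapsto\W(E)$.}

\medskip
For general $E$ we can treat the whole range $N>0$.

\medskip
{\bf Theorem \ref{general}.} {\em If $N>0$, then $\W(E)$ is stable for general
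$E\in\M(n_0,d_0)$.}

\medskip
For arbitrary $E$, however, the bound $\gamma$ in \eqref{range} cannot be
replaced by any number smaller than $\gamma-1$, even if the higher direct
image is assumed to vanish.

\medskip
{\bf Theorem \ref{counter}.} {\em {\rm(i)} For every rational $c$ with
$0<c<\gamma-1$ there is a semistable $E$ with $c(E)=c$ such that $\W(E)$ is not
semistable.

{\rm(ii)} For every $\epsilon>0$ there is a stable $E$ of coprime rank and
degree, with $\gamma-1-\epsilon<c(E)<\gamma-1$ and $H^1(F\otimes E)=0$ for all
$F\in\M$, such that the vector bundle $\W(E)$ is not semistable.}

\medskip
One part of the range \eqref{deg} is not settled here, namely
$\gamma-1<c\le\gamma$ with $n_0\ge2c-1$. This requires $n_0\ge2n(g-1)$, and
for given $n$, $n_0$, $d_0$ it involves at most one value of $d$. There we
obtain stability for general $E$, but we do not know whether it holds for
every stable $E$.

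For $n_0=1$, the stability of $\W(E)$ was proved in \cite{bbgn} under
\eqref{deg}, and in \cite{bbn2,bbn3} for all $N>0$. For $n_0\ge2$ the closest
result that we know is in \cite{bbn3}, where $\W(E)$ is shown to be
$(0,1-n_0)$-stable if $E$ is stable and \eqref{deg} holds, or if $E$ is
general and $c>n-1$. As noted there, this does not imply stability. The same
paper proves stability in large degree over the moduli space with varying
determinant. For $g=n=2$, Theorem \ref{general} overlaps with the construction
of stable Ulrich bundles in \cite{ckl}.

As in \cite{bbgn}, we compute degrees on the Hecke curves of Narasimhan and
Ramanan \cite{nr}; Wang and Wen \cite{ww} have recently used these curves for
the direct images attached to irreducible representations. The main point
below is that the degree of a subsheaf of $\W(E)$ bounds the rank of certain
linear maps defined on its fibres. This is a closed condition, so it can be
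tested at one well chosen point of $\M$.

Section 2 collects cohomological facts, and section 3 contains the bound just
mentioned. In sections 4 and 5 we derive from it two estimates for subsheaves
of $\W(E)$. The four theorems are proved in sections 6 to 9.

\smallskip
{\it Notation and assumptions.} Throughout, $g\ge2$, $n\ge2$ and $(n,d)=1$.
Stability means slope stability unless Gieseker is named. For a coherent
sheaf $\G$ on $\M$ we define $\deg\G$ by $\det\G\cong\Theta^{\deg\G}$, and set
$$\delta(\G):=l\rk\G-n\deg\G.$$
Thus $\mu(\G)=l/n-\delta(\G)/(n\rk\G)$. Among sheaves with $\delta>0$, the
slope is therefore an increasing function of $\rk/\delta$. The projections of
$X\times T$ are $p_X$ and $p_T$, and some pull-backs are omitted from the
notation.

\section{Cohomology of $F\otimes E$}

Let $\Phi(E)=Rp_{\M*}(\U\otimes p_X^*E)$, with cohomology sheaves $\W(E)$ and
$\W^1(E)$. Choose an effective divisor $D$ with $H^1(F\otimes E(D))=0$ for all
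$F\in\M$. Then $\Phi(E)$ is represented by a complex of vector bundles
$\K^0\to\K^1$ with fibres
$$H^0(F\otimes E(D))\longrightarrow H^0(F\otimes E(D)|_D).$$
So $\W(E)$ is reflexive, and $\W^1(E)$ is supported where
$H^1(F\otimes E)\ne0$. By relative duality, $\cP(E)$ is the cokernel of the
transposed map.

We call $E$ {\em regular} if the support of $\W^1(E)$ has codimension at least
$2$. This is an open condition and is preserved by extensions. For regular $E$
the transposed map is injective, so $\cP(E)$ has projective dimension at most
$1$ and is the derived dual of $\Phi(E)$. It follows that $\cP(E)$ is
torsion-free, and that it is reflexive if the codimension is at least $3$.
Moreover $\cP$ is exact on regular bundles and takes families of regular
bundles to flat families.

By \cite[Theorem A]{lm}, $\Phi:D^b(X)\to D^b(\M)$ is fully faithful. Hence
$\cP$ induces isomorphisms
\begin{equation}\label{ff}
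\Ext^i(E_1,E_2)\cong\Ext^i(\cP(E_2),\cP(E_1))
\end{equation}
for regular $E_1$, $E_2$. We use this only for Theorems \ref{general} and
\ref{moduli}.

\begin{lemma}\label{closed}
In a family of regular bundles, stability and semistability of $\W(E)$ are
open conditions. For fixed $r$ and $e$, the existence of a subsheaf of $\W(E)$
of rank $r$ and degree at least $e$ is a closed condition.
\end{lemma}

\begin{proof}
Such a subsheaf exists exactly when $\cP(E)$ has a quotient of rank $r$ and
degree at most $-e$. Now apply \cite[Proposition 2.3.1]{hl} and its proof
(Grothendieck's boundedness lemma and properness of Quot schemes) to the flat
family $\cP(E)$.
\end{proof}

The next statement is a dimension count in the spirit of Hirschowitz
\cite{hi}.

\begin{propn}\label{codim}
Let $N>0$ and let $E\in\M(n_0,d_0)$ be general. Then $E$ is regular. If
$N\ge2$, then $\cP(E)$ is reflexive. If $N\ge n\dim\M$, then $\W^1(E)=0$.
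\end{propn}

\begin{proof}
Put $A=F^*\otimes K_X$, so that $H^1(F\otimes E)^*=\Hom(E,A)$, and allow
$\det A$ to vary for the moment. A non-zero map $E\to A$ amounts to a pair of
exact sequences of coherent sheaves
$$0\to S\to E\to I\to0,\qquad 0\to I\to A\to C\to0.$$
Put $s=\rk I$, $a=\mu(I)-\mu(E)$ and $b=\mu(A)-\mu(I)$. For $E$ and $A$ stable
we have $a,b\ge0$ and $a+b=g-1-N/(nn_0)$.

The stack of sheaves of a class $\alpha$ on $X$ is smooth of dimension
$-\chi(\alpha,\alpha)$, and the stack of extensions of $\beta$ by $\alpha$ has
relative dimension $-\chi(\beta,\alpha)$. So the pairs of sequences of a given
numerical type form a stack of dimension
$$-\chi(S,S)-\chi(I,I)-\chi(C,C)-\chi(I,S)-\chi(C,I).$$
The pairs $(E,A)$ form a stack of dimension $-\chi(E,E)-\chi(A,A)$, and a map
$E\to A$ can be rescaled. The codimension of the corresponding locus of pairs
$(E,A)$ is therefore at least
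\begin{align*}
&1-\chi(E,I)-\chi(I,A)+\chi(I,I)\\
&\qquad=1+s\bigl((n_0+n-s)(g-1)-n_0a-nb\bigr)\\
&\qquad\ge1+s(p-s)(g-1)+sN/p,
\end{align*}
where $p=\min\{n,n_0\}$ and $1\le s\le p$. This integer is at least
$\min\{3,N+1\}$ and at least $1+N/n$. Tensoring $E$ and $A$ by the same line
bundle shows that these bounds remain true when $\det A$ is fixed. They
therefore bound the codimension of the support of $\W^1(E)$ for general $E$.
\end{proof}

\section{Hecke Lines}

For a finite set $\Sigma\subset X$, let $\M_\Sigma\to\M$ be the fibre product
of projective bundles whose points are the $m=(F,(H_y)_{y\in\Sigma})$, with
$H_y$ a hyperplane in the fibre $F_y$. Let $\cL_y$ be the tautological quotient
line bundle of $\U|_{\{y\}\times\M}$ on $\M_\Sigma$, and put
$$F_m:=\ker\Bigl(F\to\bigoplus_{y\in\Sigma}F_y/H_y\Bigr).$$

Take $x\notin\Sigma$, a line $\lambda\subset F_x$ and a hyperplane $H$ with
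$\lambda\subset H\subset F_x$. Let $F''=\ker(F\to F_x/H)$, and let
$F'\supset F$ be the elementary modification with $\ker(F_x\to F'_x)=\lambda$.
Then $F'/F''\cong{\mathbb C}_x^2$. The bundles $F_t$ lying strictly between
$F''$ and $F'$ are parametrised by a projective line $\Lambda$, which we call
a {\em Hecke line} at $x$. They form a bundle $\F$ on $X\times\Lambda$ with
exact sequences
\begin{gather}
0\longrightarrow p_X^*F''\longrightarrow\F\longrightarrow
\cO_{\{x\}\times\Lambda}(-1)\longrightarrow0,\label{down}\\
0\longrightarrow\F\longrightarrow p_X^*F'\longrightarrow
\cO_{\{x\}\times\Lambda}(1)\longrightarrow0.\label{up}
\end{gather}
Since $F_t=F$ away from $x$, each $F_t$ inherits the hyperplanes $H_y$. If all
the $F_t$ are stable, we obtain a morphism $h:\Lambda\to\M_\Sigma$ passing
through $m$.

We recall from \cite{dn} that $H^0(\Theta)\ne0$, and that
$\Theta\cong\det\Phi(E_\theta)^{-1}$ for any bundle $E_\theta$ of rank $n$
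with $N(E_\theta)=0$.

\begin{lemma}\label{hecke}
Fix $x\notin\Sigma$ and a closed subset $Z\subset\M_\Sigma$ of codimension at
least $2$. For general $(m,\lambda,H)$, the morphism $h$ is defined and its
image misses $Z$. Whenever $h$ is defined,
$$h^*\Theta\cong\cO(n),\qquad
({\rm Id}_X\times h)^*\U\cong\F\otimes p_\Lambda^*\cO(l),\qquad
h^*\cL_y\cong\cO(l).$$
\end{lemma}

\begin{proof}
Consider the smooth irreducible stack of all $(F,(H_y))$ of determinant $\xi$,
stable or not. The bundles having a subbundle of rank $r$ and degree $e$ with
$ne>rd$ have codimension at least $r(n-r)(g-1)+ne-rd\ge2$. So the unstable
locus and the inverse image of $Z$ together form a closed substack of
codimension at least $2$. The same is true of its inverse image in the flag
bundle of triples $(m,\lambda,H)$. This flag bundle is a ${\mathbb P}^1$-bundle
over the stack of data $(F''\subset F',(H_y))$, with the Hecke lines as
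fibres. A general fibre therefore misses that inverse image.

By the universal property, $({\rm Id}_X\times h)^*\U\cong\F\otimes
p_\Lambda^*\cO(a)$ for some $a$. By \eqref{down},
\begin{equation}\label{degree}
\deg Rp_{\Lambda*}(\F\otimes p_X^*E)=-\rk E
\end{equation}
for every $E$. For $E=E_\theta$ the twist by $\cO(a)$ does not affect this
degree, so $\deg h^*\Theta=n$. As $\F$ is trivial on $\{y\}\times\Lambda$ for
$y\ne x$, the normalisation of $\U$ gives $a=l$, and $h^*\cL_y\cong\cO(l)$.
\end{proof}

The value $\deg h^*\Theta=n$ agrees with the anticanonical degree $2n$ of
Hecke curves \cite{su}; it should replace the value $1$ given in
\cite[\S5]{bbn3}.

\begin{coro}\label{numbers}
For every bundle $E$ we have $\rk\W(E)\ge N$ and $\delta(\W(E))\le n_0$. Both
are equalities if and only if $E$ is regular.
\end{coro}

\begin{proof}
We have $\rk\W(E)-\rk\W^1(E)=N$ and, by \eqref{degree},
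$\delta(\W(E))-\delta(\W^1(E))=n_0$. A sheaf has support of codimension at
least $2$ exactly when its rank and degree vanish. It remains to bound
$\delta(\W(E))$.

Outside codimension $2$, the sheaf $\W(E)$ is a subbundle of $\K^0$. On a
general Hecke line, $h^*\W(E)$ and $\ker(h^*\K^0\to h^*\K^1)$ are thus
subbundles which agree generically, so they are equal. By \eqref{up},
$h^*\W(E)(-l)$ is then the kernel of a map
$H^0(F'\otimes E)\otimes\cO\to E_x\otimes\cO(1)$. Its degree, which is
$-\delta(\W(E))$, is at least $-n_0$.
\end{proof}

Let $V\subset H^0(F\otimes E)$ be a subspace. For $x\in X$ and
$\phi\in F_x^*$, we call the map
$$V\longrightarrow E_x,\qquad s\longmapsto(\phi\otimes1)(s(x)),$$
a {\em contraction} of $V$. Let $\rho(V)$ be the largest rank of a
contraction. It is attained for general $(x,\phi)$, and it is positive if
$V\ne0$.

Now fix a subsheaf $\G\subset\W(E)$. Its fibre at a general $F$ is a subspace
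$V_F\subset H^0(F\otimes E)$. On $\M_\Sigma$ put
$$\G_\Sigma:=\ker\Bigl(\G\to\bigoplus_{y\in\Sigma}\cL_y\otimes E_y\Bigr).$$
The fibre of $\G_\Sigma$ at a general $m$ is
$V_m=V_F\cap H^0(F_m\otimes E)$. For general $m$ we set
$$r_\Sigma:=\dim V_m,\qquad\rho_\Sigma:=\rho(V_m),\qquad
\delta_\Sigma:=lr_\Sigma-\deg h^*\det\G_\Sigma.$$
Since $\Theta$ and the $\cL_y$ generate ${\rm Pic}\,\M_\Sigma$, Lemma
\ref{hecke} shows that $\delta_\Sigma$ does not depend on $x$ or $h$, and that
$\delta_\emptyset=\delta(\G)$.

\begin{propn}\label{key}
$\rho_\Sigma\le\delta_\Sigma$. In particular $\delta(\G)>0$ if $\G\ne0$.
\end{propn}

\begin{proof}
Choose $x$ and then $(m,\lambda,H)$ general. Then $\G_\Sigma$ is locally free
along $h(\Lambda)$, and the contraction of $V_m$ by a form with kernel $H$ has
rank $\rho_\Sigma$. The bundle $A=h^*\G_\Sigma(-l)$ has degree
$-\delta_\Sigma$. The natural map $A\to p_{\Lambda*}(\F\otimes p_X^*E)$ is
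injective, because at $m$ it induces the inclusion
$V_m\subset H^0(F\otimes E)$. From \eqref{down} we have an exact sequence
$$0\longrightarrow H^0(F''\otimes E)\otimes\cO\longrightarrow
p_{\Lambda*}(\F\otimes p_X^*E)\longrightarrow E_x\otimes\cO(-1).$$
At $m$, the map $A\to E_x\otimes\cO(-1)$ is the chosen contraction. So its
image has rank at least $\rho_\Sigma$, and hence degree at most
$-\rho_\Sigma$. Its kernel lies in a trivial bundle and has degree at most $0$.
\end{proof}

\section{A Covering Argument}

We now move to a point of $\M$ which is the direct image of a line bundle on
an \'etale cover, and apply Clifford's theorem on the cover. Clifford's
theorem plays a similar part in Butler's study of kernel bundles \cite{bu},
and spectral covers were used for Picard bundles by Li \cite{li}. We need the
following form of it \cite[Theorem 2.1]{bgn}: a semistable bundle $B$ with
$0\le\mu(B)\le2\gamma-2$ on a curve of genus $\gamma$ satisfies
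$h^0(B)\le\frac12\deg B+\rk B$.

\begin{propn}\label{cover}
Let $E$ be semistable and let $0\ne\G\subset\W(E)$, with $r=\rk\G$ and
$\delta=\delta(\G)$. Then
$$r\le\delta\max\{c,\gamma\}.$$
If $c>\gamma$ and $r=c\delta$, then $E$ has a subbundle of rank $\delta$ and
slope $\mu(E)$.
\end{propn}

\begin{proof}
In the Grassmann bundle of $r$-planes in $\K^0$, the pairs $(F,V)$ with
$V\subset H^0(F\otimes E)$ and $\rho(V)\le\delta$ form a closed subset. Its
image in $\M$ is closed, and it is dense by Proposition \ref{key}. So such a
$V$ exists for {\em every} $F\in\M$.

Let $\pi:Y\to X$ be a connected cyclic \'etale cover of degree $n$, and let
$\sigma$ generate its Galois group. The genus of $Y$ is $\gamma$. As the norm
map is surjective, there is a line bundle $L$ on $Y$ such that $F=\pi_*L$ has
determinant $\xi$. Since $\pi^*F=\bigoplus_j(\sigma^j)^*L$, the bundle $F$ is
semistable, so $F\in\M$. Choose $V$ as above for this $F$. Then
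$$V\subset H^0(X,F\otimes E)=H^0(Y,B),\qquad B:=L\otimes\pi^*E,$$
and $B$ is semistable of slope $c+\gamma-1$. We have
$F_x=\bigoplus_{\pi(y)=x}L_y$. After trivialising the lines $L_y$, the
contractions of $V$ at $x$ are the linear combinations of the evaluation maps
${\rm ev}_y:V\to E_x$.

In particular the subsheaf $I\subset B$ generated by $V$ has rank at most
$\delta$. Let $I_j$ be its Harder--Narasimhan factors, so that
$\mu(I_j)\le\mu(B)$. If $\mu(I_j)>2\gamma-2$, then
$h^0(I_j)=\chi(I_j)\le c\rk I_j$. Otherwise $h^0(I_j)\le\gamma\rk I_j$ by
Clifford's theorem. Adding these inequalities gives
$r\le h^0(I)\le\delta\max\{c,\gamma\}$.

Suppose that $c>\gamma$ and $r=c\delta$. Then $V=H^0(I)$ and $I=L\otimes E_1$,
where $E_1\subset\pi^*E$ is a subbundle of rank $\delta$ and slope
$\mu(\pi^*E)$. It suffices to show that $\sigma^*E_1=E_1$, for then $E_1$
descends to the required subbundle of $E$. Put $E_2=E_1\cap\sigma^*E_1$.
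Semistable bundles of a given slope form an abelian category, so $E_2$ and
$E_1/E_2$ are semistable of slope $\mu(\pi^*E)$ or zero, and
$(E_2)_y=(E_1)_y\cap(E_1)_{\sigma y}$. Assume that $B':=L\otimes(E_1/E_2)$ is
non-zero.

The map ${\rm ev}_{\sigma y}$ has image $(E_1)_{\sigma y}$, of dimension
$\delta$, and ${\rm ev}_{\sigma y}+t\,{\rm ev}_y$ has rank at most $\delta$
for every $t$. Expanding the minors of size $\delta+1$ to first order in $t$,
we find
$${\rm ev}_y(\ker{\rm ev}_{\sigma y})\subset(E_1)_{\sigma y}.$$
Also $H^1(L\otimes E_2(-\sigma y))=0$, because $\mu(B)>2\gamma-1$. Hence a
section of $B'$ vanishing at $\sigma y$ lifts to a section of $I$ vanishing at
$\sigma y$, and so it vanishes at $y$ too.

Since $\mu(B')>2\gamma-1$, the bundle $B'$ is globally generated. We have just
shown that the associated map from $Y$ to a Grassmannian is
$\sigma$-invariant. Thus $B'=\pi^*B_0$ for a bundle $B_0$ on $X$, and every
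section of $B'$ comes from $B_0$. But
$\pi_*\cO_Y=\bigoplus_{j=0}^{n-1}\eta^j$ for a line bundle $\eta$ of degree
$0$, and $\chi(B_0\otimes\eta^j)=\chi(B')/n>0$. Therefore
$h^0(B')=\sum_jh^0(B_0\otimes\eta^j)>h^0(B_0)$, a contradiction.
\end{proof}

\section{Repeated Hecke Transformations}

Our second estimate comes from enlarging $\Sigma$ one point at a time. We keep
the notation of section 3.

\begin{lemma}\label{step}
If $r_\Sigma>0$, then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a point $y\notin\Sigma$ with
$r_{\Sigma\cup\{y\}}=r_\Sigma-\rho_\Sigma$ and
$\delta_{\Sigma\cup\{y\}}<\delta_\Sigma$.
\item[(b)] There is a subbundle $E'\subset E$ of rank $\rho_\Sigma$ with
$r_\Sigma\le\rho_\Sigma\,(c(E')-|\Sigma|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be a general point of $X$ and put $\Sigma'=\Sigma\cup\{y\}$. On
$\M_{\Sigma'}$ there is an exact sequence
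$$0\longrightarrow\G_{\Sigma'}\longrightarrow\G_\Sigma\longrightarrow
{\mathcal I}\longrightarrow0,$$
where ${\mathcal I}\subset\cL_y\otimes E_y$ has rank $\rho_\Sigma$. So
$r_{\Sigma'}=r_\Sigma-\rho_\Sigma$. The sheaf $\mathcal I$ defines a rational
map $\iota_y:\M_{\Sigma'}\dashrightarrow{\rm Gr}(\rho_\Sigma,E_y)$, which sends
$(m,H_y)$ to the image of the corresponding contraction of $V_m$. Along a
general Hecke line at any $x\notin\Sigma'$ all three sheaves are locally free,
and
$$\delta_{\Sigma'}=\delta_\Sigma+\deg h^*{\mathcal I}(-l),\qquad
h^*{\mathcal I}(-l)\subset E_y\otimes\cO.$$
Suppose that (a) fails. Then this subsheaf has degree $0$, so $\iota_y$ is
constant on the line.

We claim that $\iota_y$ is constant. By Serre duality, a cotangent vector to
$\M_{\Sigma'}$ is a trace-free section $\alpha$ of
$\End F\otimes K_X(\Sigma')$. In a local frame and a local coordinate $z$ at
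$x$, the Hecke line of $(\lambda,H)$ is given by $F_t=(1+t\nu/z)F$, where
$\nu\in\End F_x$ has kernel $H$ and image $\lambda$. Its tangent vector
therefore pairs with $\alpha$ to give ${\rm tr}(\nu\alpha(x))$, up to a
non-zero factor. The $\nu$ belonging to general flags span the trace-free
endomorphisms of $F_x$. Also $\alpha=0$ if it vanishes at more than
$2g-2+|\Sigma'|$ points, since $\End F$ is semistable. Hence general Hecke
lines at a fixed finite set of points $x$ span the tangent space at a general
point of $\M_{\Sigma'}$. So $d\iota_y=0$, which proves the claim.

The image of a general contraction is a rational function of $(y,m,H_y)$, and
we have shown that it depends only on $y$. It therefore defines a subbundle
$E'\subset E$ of rank $\rho_\Sigma$. For general $m$ we have
$V_m\subset H^0(F_m\otimes E')$, and a general contraction maps $V_m$ onto
$E'_y$.

We finish with the usual Petri argument. The bundle $F$ is recovered from
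$F_m$ by choosing a line in each fibre over $\Sigma$. So, for general $m$, the
bundle $F_m$ is a general point of the stack of bundles with determinant
$\xi(-\Sigma)$. Then $h^0(F_m\otimes E')$ takes its minimal value, and the cup
product
$$H^1(\End_0F_m)\otimes H^0(F_m\otimes E')\longrightarrow H^1(F_m\otimes E')$$
vanishes; here $\End_0$ denotes trace-free endomorphisms. Dually, for any
$s:F_m^*\to E'$ and $\tau:E'\to F_m^*\otimes K_X$, the composite $\tau s$ is
the identity multiplied by a $1$-form. For general $y$ and general
$\phi\in(F_m^*)_y$, the vectors $s(\phi)$ with $s\in V_m$ fill $E'_y$. Hence
$\tau(E'_y)\subset{\mathbb C}\phi\otimes(K_X)_y$. Since $n\ge2$, we may use two
independent forms $\phi$, and so $\tau=0$. Thus $H^1(F_m\otimes E')=0$ and
$$r_\Sigma\le\chi(F_m\otimes E')=\rho_\Sigma\,(c(E')-|\Sigma|),$$
which is (b).
\end{proof}

\begin{propn}\label{iterate}
Let $E$ be semistable and let $0\ne\G\subset\W(E)$, with $r=\rk\G$ and
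$\delta=\delta(\G)$. If $r>\delta(\delta+1)/2$, then $r\le c\delta$, and
equality implies that $E$ has a subbundle of rank $\delta$ and slope $\mu(E)$.
\end{propn}

\begin{proof}
Start with $\Sigma=\emptyset$ and add points as in Lemma \ref{step}(a) for as
long as $r_\Sigma>0$ and (a) holds. The rank drops at each step, so the
process stops, say after $t$ steps. Write $r_k$, $\rho_k$, $\delta_k$ for the
invariants after $k$ steps. By Proposition \ref{key},
$$\rho_k\le\delta_k\le\delta-k\quad(0\le k\le t),\qquad
r=\rho_0+\dots+\rho_{t-1}+r_t.$$
If $r_t=0$, this gives $r\le\delta(\delta+1)/2$, contrary to hypothesis. So
$r_t>0$ and (b) holds. Since $c(E')\le c$, we obtain $c>t$ and
$$r\le\sum_{k=0}^{t-1}(\delta-k)+(\delta-t)(c-t)
=c\delta-t\Bigl(c-\frac{t+1}2\Bigr).$$
If $t\ge1$, the right-hand side is less than $c\delta$. If $t=0$, then
$r\le\rho_0c(E')\le c\delta$, and equality forces $\rk E'=\delta$ and
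$c(E')=c$.
\end{proof}

\section{The Stability Theorem}

\begin{thm}\label{main}
Let $E$ be semistable with $c\ge\min\{\gamma,(n_0+1)/2\}$. Then $E$ is regular
and $\W(E)$ is semistable. If \eqref{range} holds, then $\W(E)$ is stable if
and only if $E$ is stable.
\end{thm}

\begin{proof}
Let $0\ne\G\subset\W(E)$ have rank $r$, and suppose first that
$\delta:=\delta(\G)\le n_0$. Then
\begin{equation}\label{bound}
r\le c\delta.
\end{equation}
Indeed, for $c\ge\gamma$ this is Proposition \ref{cover}. For
$c\ge(n_0+1)/2$ we have $\delta(\delta+1)/2\le c\delta$, and it follows from
Proposition \ref{iterate}. Under \eqref{range}, the same propositions show
that equality in \eqref{bound} forces $E$ to have a subbundle of rank $\delta$
and slope $\mu(E)$.

By Corollary \ref{numbers} we may take $\G=\W(E)$, which gives
$$N\le\rk\W(E)\le c\,\delta(\W(E))\le cn_0=N.$$
So $\rk\W(E)=N$, $\delta(\W(E))=n_0$ and $E$ is regular. A subsheaf with
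$\delta>n_0$ now satisfies $r\le N<c\delta$. Thus \eqref{bound} holds for all
subsheaves, which means that $\W(E)$ is semistable.

Assume \eqref{range}. If $E$ is stable, equality in \eqref{bound} implies
$\delta=n_0$ and $r=N$, so $\W(E)$ is stable. If $E$ has a proper subbundle
$E'$ of the same slope, then $E'$ also satisfies \eqref{range}. In that case
$\W(E')$ is a subsheaf of $\W(E)$ of smaller rank and the same slope.
\end{proof}

\section{General Bundles}

For general $E$ we argue by induction along Farey neighbours, a method used
for Steiner bundles by Coskun, Huizenga and Smith \cite{chs}. We first record
a standard fact.

\begin{lemma}\label{ext}
Let $E'$ and $E''$ be stable bundles on $X$. Write $\mu(E')=b/a$ in lowest
terms with $a>0$, and suppose that $a\deg E''-b\rk E''=1$. Then in any
non-split extension $0\to E'\to E\to E''\to0$ the bundle $E$ is stable, of
coprime rank and degree.
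\end{lemma}

\begin{proof}
Put $f=a\deg-b\rk$. Then $f(E)=1$, which gives coprimality. A non-zero
subsheaf $S\subset E$ with $\mu(S)\ge\mu(E)$ has $f(S)\ge1$. Now
$f(S\cap E')\le0$, with equality only if $S\cap E'$ is $0$ or $E'$. The image
of $S$ in $E''$ has $f\le1$, with equality only if it is $E''$. So either
$S=E$ or $S$ splits the extension.
\end{proof}

As in \cite{ra}, this produces a curve of degree $1$ in $\M$. Take stable
bundles $F_1$, $F_2$ of ranks $l$, $n-l$, with $\deg F_1=(ld-1)/n$ and
$\det F_1\otimes\det F_2\cong\xi$. Then $\dim\Ext^1(F_2,F_1)\ge2$. A pencil of
extensions gives an extension of $p_X^*F_2$ by $p_X^*F_1\otimes\cO(1)$ on
$X\times{\mathbb P}^1$, and hence a morphism
\begin{equation}\label{line}
\psi:{\mathbb P}^1\to\M,\qquad
\deg\psi^*\Theta=-\chi(F_1\otimes E_\theta)=1.
\end{equation}

\begin{thm}\label{general}
If $N>0$, then $\W(E)$ is stable for general $E\in\M(n_0,d_0)$.
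\end{thm}

\begin{proof}
By Corollary \ref{numbers}, the rank and degree $v=(r,e)$ of $\W(E)$ for
regular $E$ are given by
$$r=nd_0+n_0d-nn_0(g-1),\qquad \delta(v):=lr-ne=n_0.$$
Since $ld\equiv1\bmod n$, the map $(n_0,d_0)\mapsto v$ is an automorphism of
${\mathbb Z}^2$. We call $v$ the {\em type} of $E$. By Proposition
\ref{codim}, every $v$ with $r>0$ and $\delta(v)>0$ is the type of a regular
bundle, and the regular bundles of type $v$ form an irreducible stack. Write
$\W_v$ for $\W(E)$ with $E$ general of type $v$. If $r\ge2$, then $\cP(E)$ is
reflexive, so $\W_v$ is simple by \eqref{ff}.

\smallskip
{\it Step 1: $r\le2$.} For $r=1$ there is nothing to prove. If $r=2$ and $\W_v$
is not stable, it has a subsheaf $\Theta^a$ whose quotient embeds in
$\Theta^b$, with $b\le a$. A non-zero section of $\Theta^{a-b}$ then gives a
non-zero nilpotent endomorphism, contradicting simplicity.

\smallskip
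{\it Step 2: $v$ primitive.} We use induction on $r$, and may suppose $r\ge3$.
Write $v=v_1+v_2$, with $v_i=(r_i,e_i)$, $r_i>0$ and $r_1e_2-r_2e_1=1$. No
fraction with denominator less than $r$ lies strictly between $e_1/r_1$ and
$e_2/r_2$. Suppose that $\W_v$ is not stable. Then it has a subsheaf of some
rank $r'<r$ and slope at least $e_2/r_2$. By Lemma \ref{closed}, for a
suitable fixed $r'$, so does $\W(E)$ for every regular $E$ of type $v$.

By Proposition \ref{key} such a subsheaf has slope less than $l/n$. Hence
$\delta(v_2)>0$, and also $\delta(v_1)>0$. Let $E_i$ be general of type $v_i$,
so that $\W(E_i)$ is stable by induction. As $\mu(E_1)<\mu(E_2)$, there is a
non-split extension $0\to E_1\to E\to E_2\to0$. Here $E$ is regular, and
$$0\longrightarrow\W(E_1)\longrightarrow\W(E)\longrightarrow\W(E_2)$$
is exact. A subsheaf of $\W(E)$ of slope at least $e_2/r_2$ must inject into
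$\W(E_2)$ and have rank $r_2$ and degree $e_2$. Thus $r'=r_2$. Passing to
double duals, we obtain a section of $\W(E)\to\W(E_2)$.

If $r_2\ge2$, then $\cP(E_2)$ is reflexive, so the dual of this section gives
a retraction of $\cP(E_2)\to\cP(E)$. By \eqref{ff} the extension splits, a
contradiction.

If $r_2=1$, then $r'=1$ and $e=re_2-1$. Write $v=u+2kv_2$, where
$u=(j,je_2-1)$ and $j\in\{1,2\}$. Consider the direct sum of a general bundle
of type $u$ and $k$ general bundles of type $2v_2$. It is regular of type $v$.
By Step 1, its Picard sheaf has no subsheaf of rank $1$ and degree at least
$e_2$. This is again a contradiction.

\smallskip
{\it Step 3: $v=kv_0$, with $v_0$ primitive and $k=\gcd(n_0,d_0)\ge2$.} By
Step 2 and Lemma \ref{closed}, applied to a direct sum, $\W_v$ is semistable.
Write $\M(n_0,d_0)$ in the usual way as the quotient of a smooth open subset
$R$ of a Quot scheme by a group ${\rm GL}(q)$. We use the fact that the
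scalars act on any equivariant line bundle on $R$ with weight divisible by $k$
\cite[Proposition 5.1]{dn}.

The universal quotient defines an equivariant Picard sheaf on $R\times\M$, on
which the scalars act with weight $1$. Let $\overline\W$ be its restriction
over the geometric generic point of $R$; it is reflexive, simple and
semistable. Let $\overline\G\subset\overline\W$ be the saturation of the sum of
all stable subsheaves of slope $e/r$. Being canonical, $\overline\G$ descends
to the function field of $R$ and extends to a saturated equivariant subsheaf
$\G$ on $R\times\M$.

For a coherent sheaf $\mathcal N$ on $\M$, the line bundle
$\det Rp_{R*}(\G\otimes^Lp_\M^*{\mathcal N})$ has weight
$\chi(\overline\G\otimes^L{\mathcal N})$. Take for $\mathcal N$ first the
structure sheaf of a point and then $\psi_*\cO(-1)$, with $\psi$ as in
\eqref{line}. We find that $k$ divides both $\rk\overline\G$ and
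$\deg\overline\G$. This pair is a positive multiple of $v_0$, so it equals
$v$, and $\overline\G=\overline\W$. Hence $\overline\W$ contains a direct sum
of stable reflexive sheaves having the same total rank and degree as
$\overline\W$. By reflexivity it is equal to this sum. Being simple, it is
stable, and Lemma \ref{closed} completes the proof.
\end{proof}

\section{Unstable Picard Bundles}

Our examples start from bundles of the kind discovered by Raynaud \cite{ray};
see \cite{he} for versions in higher rank. We give a direct construction of
what we need. Note that, for $F\in\M$,
\begin{equation}\label{gap}
\mu(F^*\otimes K_X)-\mu(E)=(\gamma-1-c(E))/n.
\end{equation}

\begin{lemma}\label{raynaud}
For every $\epsilon>0$ there is a stable bundle $E'$ with
$\gamma-1-\epsilon<c(E')<\gamma-1$ and $H^1(F\otimes E')\ne0$ for all $F\in\M$.
\end{lemma}

\begin{proof}
Put $B_k=p_{X*}(\U^*\otimes p_\M^*\Theta^k)$. For large $k$ the higher direct
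images vanish. Computing Euler characteristics by projecting to $\M$, we get
$$\frac{\rk B_k}{\chi(\Theta^k)}\longrightarrow n,\qquad
\frac{\chi(B_k)}{\chi(\Theta^k)}\longrightarrow\chi(F^*)
\qquad(k\to\infty).$$
So $\mu(B_k)\to\mu(F^*)$. Let $B\subset B_k$ be a stable subbundle of maximal
slope, and put $E'=B\otimes K_X$. For large $k$ we have
$c(E')>\gamma-1-\epsilon$ by \eqref{gap}. The map
$p_X^*B\to\U^*\otimes p_\M^*\Theta^k$ is non-zero, so
$\Hom(E',F^*\otimes K_X)\ne0$ for general $F$, and hence for all $F$. Taking
$F$ with $F^*\otimes K_X\not\cong E'$ shows that $c(E')<\gamma-1$.
\end{proof}

If a bundle $E'$ has $c(E')>0$ and $H^1(F\otimes E')\ne0$ for all $F$, then
$\rk\W(E')>N(E')$. Corollary \ref{numbers} and Proposition \ref{key} give
\begin{equation}\label{excess}
\rk\W(E')/\delta(\W(E'))>c(E').
\end{equation}

\begin{thm}\label{counter}
{\rm(i)} For every rational $c$ with $0<c<\gamma-1$ there is a semistable $E$
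with $c(E)=c$ such that $\W(E)$ is not semistable.

{\rm(ii)} For every $\epsilon>0$ there is a stable $E$ of coprime rank and
degree, with $\gamma-1-\epsilon<c(E)<\gamma-1$ and $\W^1(E)=0$, such that the
vector bundle $\W(E)$ is not semistable.
\end{thm}

\begin{proof}
(i) Take $E'$ as in Lemma \ref{raynaud} with $c(E')>c$. Choose a connected
cyclic \'etale cover $f:Z\to X$ and an effective divisor $D$ on $Z$ with
$\deg D/\deg f=(c(E')-c)/n$. Then $E_1=E'\otimes f_*\cO_Z(-D)$ is semistable
with $c(E_1)=c$. The trace gives a generically surjective map $E_1\to E'$, so
$H^1(F\otimes E_1)\ne0$ for all $F$. Let $E_2$ be a regular stable bundle of
the same slope as $E_1$. By \eqref{excess}, $\mu(\W(E_1))>\mu(\W(E_2))$, so we
can take $E=E_1\oplus E_2$.

(ii) We may assume that $\epsilon<1/n$. Take $E'$ as in Lemma \ref{raynaud},
and write $\mu(E')=b/a$ in lowest terms. Let $E''$ be a general stable bundle
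of very large rank with $a\deg E''-b\rk E''=1$. As the rank grows, $c(E'')$
decreases to $c(E')>0$ and $N(E'')\to\infty$. In particular $\W^1(E'')=0$ by
Proposition \ref{codim}. Let
$$0\longrightarrow E'\longrightarrow E\longrightarrow E''\longrightarrow0$$
be the extension given by a general class $\zeta$ in the non-zero space
$\Ext^1(E'',E')$. By Lemma \ref{ext}, $E$ is stable of coprime rank and
degree. For $\rk E''$ large, \eqref{excess} gives
$$c(E')<c(E)<\min\{\gamma-1,\ \rk\W(E')/\delta(\W(E'))\}.$$
It remains to prove that $\W^1(E)=0$, for then $\W(E')$ destabilises $\W(E)$.

A non-zero map $E\to F^*\otimes K_X$ restricts to a non-zero map $\tau$ on
$E'$, because $\W^1(E'')=0$, and this map satisfies $\tau_*\zeta=0$. A
non-zero subsheaf of $F^*\otimes K_X$ of rank less than $n$ has slope less
than $\mu(F^*\otimes K_X)-1/n^2$, which is less than $\mu(E')$ by \eqref{gap}.
So every non-zero $\tau:E'\to F^*\otimes K_X$ is generically surjective. Hence
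$$\tau_*:\Ext^1(E'',E')\longrightarrow\Ext^1(E'',F^*\otimes K_X)$$
is surjective, and its kernel has codimension $N(E'')$. The pairs $(F,\tau)$
form a scheme of finite type which does not depend on $E''$. Once $N(E'')$
exceeds its dimension, a general $\zeta$ lies in none of these kernels.
\end{proof}

\section{Moduli of Picard Bundles}

With stability established, the argument of \cite[\S7]{bbn} extends to
semistable bundles.

\begin{thm}\label{moduli}
If \eqref{range} holds, then $E\mapsto\cP(E)$ is an isomorphism from
$\overline\M(n_0,d_0)$ onto a connected component of the moduli scheme of
Gieseker semistable sheaves on $\M$. If \eqref{deg} holds as well, the same is
true of $E\mapsto\W(E)$.
\end{thm}

\begin{proof}
Let $E$ be semistable, with Jordan--H\"older factors $E_i$. These satisfy
\eqref{range}. By Theorem \ref{main} they are regular and the $\cP(E_i)$ are
stable. By Grothendieck--Riemann--Roch the $\cP(E_i)$ have proportional Chern
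characters. Since $\cP$ is exact on regular bundles, $\cP(E)$ is Gieseker
semistable, with Jordan--H\"older factors $\cP(E_i)$.

So $\cP$ defines a morphism from the stack of semistable bundles of rank $n_0$
and degree $d_0$ to the stack of Gieseker semistable sheaves on $\M$. By
\eqref{ff}, it is injective on isomorphism classes, and bijective on
automorphism groups and on infinitesimal deformations. The source is smooth,
and so is the target along the image, because $\Ext^2(\cP(E),\cP(E))=0$. The
morphism is therefore an open immersion.

Any sheaf S-equivalent to $\cP(E)$ specialises to
$\bigoplus\cP(E_i)=\cP(\bigoplus E_i)$. As the image is open, it contains that
sheaf. The image is thus the full inverse image of an open subscheme of the
moduli scheme. Since the moduli schemes universally corepresent their moduli
functors \cite[Theorem 4.3.4]{hl}, this open subscheme is isomorphic to
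$\overline\M(n_0,d_0)$. It is projective and connected, so it is a connected
component.

Under \eqref{deg} we have $\W(E)=\Phi(E)$ for every semistable $E$ of this
slope, and the same proof applies to $\W$.
\end{proof}

\begin{rem}
Suppose only that $N>0$. Theorem \ref{general} and the proof above show that
$\cP$ identifies a dense open subset of $\M(n_0,d_0)$ with an open subset of a
moduli space of stable sheaves on $\M$. Under \eqref{deg} the same holds for
$\W$. In particular, in the cases left open in the introduction,
$\M(n_0,d_0)$ is at least birational to an irreducible component of such a
moduli space.
\end{rem}

\end{document}
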